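# Resonances of the q-Hypergeometric Pairing and the Trigonometric qKZ Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov and Varchenko solved the trigonometric qKZ equation on a tensor product of $U_q(\mathfrak{sl}_2)$ Verma modules by $q$-hypergeometric integrals, under genericity assumptions on the parameters. We remove these assumptions. We find the exact domain of holomorphy of the hypergeometric pairing and diagonalize the pairing near every point of that domain. This gives its rank and kernel at all resonances, including multiple ones, and proves their determinant theorems under the weaker hypotheses they conjectured. For every value of the scaling parameter, the elliptic hypergeometric space is dual to the whole skew-invariant top cohomology of the discrete local system. After an explicit normalization, the hypergeometric solutions are holomorphic in all parameters, including roots of unity and integral weights, and we determine exactly when they form a basis.

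## 1. Introduction

In this paper we describe the hypergeometric solutions of the trigonometric quantized Knizhnik–Zamolodchikov (qKZ) equation at all values of its parameters. Let $V_1,\dots,V_n$ be $U_q(\mathfrak{sl}_2)$ Verma modules with highest weights $q^{\Lambda_m}$ and generating vectors $v_m$. Let $V$ be the span of the vectors $F^{\mathfrak l_1}v_1\otimes\dots\otimes F^{\mathfrak l_n}v_n$ with $\sum\mathfrak l_m=\ell$. For a $V$-valued function the equation, due to Frenkel and Reshetikhin [FR], reads

$$
\begin{aligned}\Psi(\dots,pz_m,\dots)={}&R_{m,m-1}(pz_m/z_{m-1})\cdots R_{m,1}(pz_m/z_1)\,\kappa^{\Lambda_m-H_m}\\&\times R_{m,n}(z_m/z_n)\cdots R_{m,m+1}(z_m/z_{m+1})\,\Psi(z).\end{aligned}\tag{1.1}
$$

Our conventions are those of [TV], and the step $p$, $0<|p|<1$, is fixed. Put $\eta=q^2$ and $\xi_m=q^{2\Lambda_m}$. Put $d_j=\binom{n+j-1}{n-1}$ for $j\ge0$ and $d_j=0$ for $j<0$, so that $\dim V=d_\ell$.

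Tarasov and Varchenko [TV] construct solutions from an integral pairing between a space of theta functions and a space of polynomials. They identify the space of solutions with a tensor product of modules over the elliptic quantum group. The identification rests on the nondegeneracy of the pairing, which they prove when

$$
\eta^r\notin p^{\mathbb Z}\ \ (1\le r\le\ell),\qquad \xi_m^2,\ \ \xi_i^{\pm1}\xi_m^{\pm1}z_i/z_m\notin\eta^rp^{\mathbb Z}\ \ (i\ne m,\ |r|<\ell),\tag{1.2}
$$

and $\kappa$ avoids the two families of *resonant* values

$$
p^s\eta^{k-\ell}\prod_m\xi_m,\qquad p^{-s-1}\eta^{\ell-k}\prod_m\xi_m^{-1},\qquad 1\le k\le\ell,\quad s\in\mathbb Z_{\ge0}.\tag{1.3}
$$

They also treat the two values with $k=1$, $s=0$, provided $\kappa$ belongs to only one family. In a remark in Section 5 they conjecture that (1.2) can be weakened to

$$
\eta^r\notin p^{\mathbb Z}\ \ (1\le r\le\ell),\qquad \xi_i\xi_mz_i/z_m\notin\eta^rp^{\mathbb Z}\ \ (\text{all }i,m,\ \ 0\le r<\ell).\tag{1.4}
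$$

We find the exact domain on which the pairing is holomorphic. It is larger than (1.4). Our main result, Theorem 3.8, is a diagonal form of the pairing near *every* point of this domain. Let $k$ and $k'$ be the smallest indices with which $\kappa$ occurs in the first and the second family (1.3), or $\ell+1$ if it does not occur. Then for $n\ge2$ the rank of the pairing is

$$
d_\ell-d_{\ell-k}-d_{\ell-k'}+d_{\ell-k-k'},\tag{1.5}
$$

and its kernel in the space of theta functions is explicit. The difficult points are those where several resonances from both families meet and the weight functions of [TV] cease to be a basis. There we compare the pairings at $p$-shifted parameters and use the Auslander–Buchsbaum formula.

The degeneration has a cohomological explanation. Under (1.4), the theta functions are dual to the full skew-invariant top cohomology for every $\kappa$, while the hypergeometric forms span a subspace of dimension (1.5). See Theorem 4.3.

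The pairing has poles at certain roots of unity and integral highest weights. We normalize the solutions so that they are holomorphic for all $q$, $\Lambda_m$ and $\kappa$. They form a basis of asymptotic solutions exactly when an explicit product of theta functions is nonzero (Theorem 5.1). When that product vanishes, such a basis need not exist. Theorem 5.2 describes all solutions with no assumption on the parameters, although in this last case it produces a basis by a finite procedure and not by a closed formula.

The closest earlier results concern the rational qKZ equation. Mukhin and Varchenko described the singularities of its hypergeometric solutions in $z$ and $\Lambda$ [MV1], [MV2]. They showed that at a resonance these solutions lie in the space of quantized conformal blocks [MV3], in analogy with [FSV]. Tarasov proved completeness at level zero [T]. For $|\eta|>1$, our description of the poles is an analogue of a theorem of Rains [R, Theorem 10.7]. For $\ell=1$, a continuation of the determinant formula past (1.2) is noted in [V]. The cohomology at generic parameters goes back to Aomoto and Kato; see [A], [AK] and the account in [I]. Aganagic and Okounkov [AO] extend the monodromy theorem of [TV] in another direction, to quiver varieties. We know of no earlier computation of the rank at the values (1.3), for general $n$ and $\ell$, beyond the two cases in [TV].

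Sections 2–5 give definitions and results, and Section 6 gives the proofs. Algebraic lemmas are collected in two appendices.

## 2. The hypergeometric spaces

### *Spaces and weight functions*

Let $(u)_\infty=\prod_{j\ge0}(1-p^ju)$ and $\theta(u)=(u)_\infty(p/u)_\infty(p)_\infty$, so that $\theta(pu)=-u^{-1}\theta(u)$. Put
$$[j]!=\prod_{r=1}^j\theta(\eta^r)/\theta(\eta).$$
This function is holomorphic in $\eta\in\mathbb C^\times$ and has no zeros on $p^{\mathbb Z}$.

Set $x_m=\xi_mz_m$, $y_m=\xi_m^{-1}z_m$ and $A=\kappa z_1\cdots z_n$. Let $X$ be the complex torus with coordinates $\eta,A,x,y$, and put

$$
\alpha=\frac{x_1\cdots x_n}{A},\qquad\beta=\frac{pA}{y_1\cdots y_n},\qquad\gamma_m=\frac{y_1\cdots y_m\,x_{m+1}\cdots x_n}{A}.
$$

A *frame* is a local holomorphic basis of a vector bundle. The sign $\doteq$ means equality up to a nowhere vanishing holomorphic factor. The indices $\mathfrak l,\mathfrak m$ run over the vectors in $\mathbb Z_{\ge0}^n$ with sum $\ell$. Exactly $d_{\ell-k}$ of them satisfy $\mathfrak l_m\ge k$.

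Let $\mathcal P$ be the space of symmetric Laurent polynomials in $t_1,\dots,t_\ell$. Let $\mathcal F\subset\mathcal P$ consist of the polynomials of degree less than $n$ in each variable. Let $\mathcal E_j[A]$ be the space of symmetric holomorphic functions on $(\mathbb C^\times)^j$ satisfying
$$\Theta(\dots,pt_a,\dots)=A(-t_a)^{-n}\Theta.$$
It is the $j$-th symmetric power of the $n$-dimensional space $\mathcal E_1[A]$. We regard $\mathcal E=\mathcal E_\ell[A]$ and $\mathcal F$ as vector bundles of rank $d_\ell$ on $X$. The trigonometric and elliptic hypergeometric spaces of [TV] are $w_0\mathcal F$ and $W_0\mathcal E$, where

$$
w_0=\prod_a\frac{t_a}{\prod_m(t_a-x_m)}\prod_{a<b}\frac{t_a-t_b}{\eta t_a-t_b},\qquad W_0=\prod_{a,m}\frac1{\theta(t_a/x_m)}\prod_{a<b}\frac{\theta(t_a/t_b)}{\theta(\eta t_a/t_b)}.
$$

For symmetric functions $f$ and $g$ of $j$ and $k$ variables define

$$
f*g=\sum_{\substack{\Gamma\sqcup\Gamma'=\{1,\dots,j+k\}\\|\Gamma|=j}}f(t_\Gamma)\,g(t_{\Gamma'})\prod_{a\in\Gamma,\ b\in\Gamma'}\frac{\theta(\eta t_a/t_b)}{\theta(t_a/t_b)}.\tag{2.1}
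$$

This is the associative product of Feigin and Odesskii [FO], also used in [TV, Section 4]. It maps $\mathcal E_j[A\eta^k]\otimes\mathcal E_k[A\eta^{-j}]$ to $\mathcal E_{j+k}[A]$. Let $\star$ be the same product with kernel $(\eta t_a-t_b)/(t_a-t_b)$. For a function of one variable write $f^{(j)}=f(t_1)\cdots f(t_j)$.

The numerators of the weight functions of [TV] are

$$
J_{\mathfrak l}=f_{\mathfrak l,1}^{(\mathfrak l_1)}*\dots*f_{\mathfrak l,n}^{(\mathfrak l_n)}\in\mathcal E,\qquad P_{\mathfrak l}=g_1^{(\mathfrak l_1)}\star\dots\star g_n^{(\mathfrak l_n)}\in\mathcal F,\tag{2.2}
$$

where $g_m(t)=\prod_{i<m}(t-y_i)\prod_{i>m}(t-x_i)$ and

$$
f_{\mathfrak l,m}(t)=\theta\Bigl(A^{-1}t\prod_{i<m}\eta^{\mathfrak l_i}y_i\prod_{i>m}\eta^{-\mathfrak l_i}x_i\Bigr)\prod_{i<m}\theta(t/y_i)\prod_{i>m}\theta(t/x_i).
$$

By [TV, Theorems A.7 and B.8], their determinants with respect to frames are

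$$
\det[P_{\mathfrak l}]\doteq\prod_{k=1}^\ell\prod_{i<m}(\eta^{k-1}y_i-x_m)^{d_{\ell-k}},\tag{2.3}
$$

$$
\det[J_{\mathfrak l}]\doteq\Delta\prod_{k=1}^\ell\prod_{i<m}\theta(\eta^{k-1}y_i/x_m)^{d_{\ell-k}},\qquad\Delta=\prod_{m=1}^{n-1}\prod_{|s|<\ell}\theta(\eta^s\gamma_m)^{d(n,m,\ell,s)}.\tag{2.4}
$$

The exponents $d(n,m,\ell,s)$ are positive integers. We call the zeros of $\Delta$ *inner resonances*. Note that neither $J_{\mathfrak l}$ nor the right side of (2.4) involves $x_1$ or $y_n$.

### *The boundary flags*

Put

$$
h_k(t)=\theta(\eta^{k-\ell}A^{-1}x_2\cdots x_nt)\prod_{m>1}\theta(t/x_m),\qquad h'_k(t)=\theta(\eta^{\ell-k}A^{-1}y_1\cdots y_{n-1}t)\prod_{m<n}\theta(t/y_m).
$$

**(2.5) Lemma.** *There are unique decreasing flags of subbundles $\mathcal Q_k,\mathcal Q'_k\subset\mathcal E$ over $X$, $0\le k\le\ell+1$, of ranks $d_{\ell-k}$, such that for $k\le\ell$*
$$\mathcal Q_k=h_k^{(k)}*\mathcal E_{\ell-k}[A\eta^{-k}],\qquad\mathcal Q'_k=\mathcal E_{\ell-k}[A\eta^k]*(h'_k)^{(k)}$$
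*wherever $[\ell]!\ne0$. They do not depend on $x_1$ or $y_n$. Moreover, $J_{\mathfrak l}\in\mathcal Q_{\mathfrak l_1}\cap\mathcal Q'_{\mathfrak l_n}$.*

The lemma is proved in Appendix A, where frames of these subbundles are given at every point.

## 3. The hypergeometric pairing

### *The domain of holomorphy*

Let $X_0\subset X$ be given by $|\eta|>1$ and $\max|x_m|<\min|y_m|$. For $\Theta\in\mathcal E$ and $P\in\mathcal P$ define on $X_0$

$$
I(\Theta,P)=\int_{|t_1|=\dots=|t_\ell|=\rho}\Omega\,\Theta\,P\,\prod_a\frac{dt_a}{t_a},\qquad\max|x_m|<\rho<\min|y_m|,\tag{3.1}
$$

$$
\Omega=\prod_a\frac{t_a^{1-n}}{\prod_m(t_a/y_m)_\infty(x_m/t_a)_\infty}\prod_{a\ne b}\frac{(t_a/t_b)_\infty}{(\eta^{-1}t_a/t_b)_\infty}.
$$

Up to a constant and a power of $\eta$, this is the hypergeometric integral of $W_0\Theta$ and $w_0P$ in [TV]. Its restriction to $\mathcal E\otimes\mathcal F$ is the *hypergeometric pairing*. Set

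$$
Z_{\mathfrak l}=\prod_{k=1}^{\mathfrak l_1}(\eta^{k-\ell}\alpha)_\infty\prod_{k=1}^{\mathfrak l_n}(\eta^{k-\ell}\beta)_\infty,\tag{3.2}
$$

$$
N_{\mathfrak l}=Z_{\mathfrak l}\prod_{m=1}^n\prod_{k=1}^{\mathfrak l_m}\frac{(\eta^{-1})_\infty}{(\eta^{-k})_\infty(\eta^{1-k}x_m/y_m)_\infty}.\tag{3.3}
$$

These factors occur among those of the asymptotic constants in [TV, Theorem 6.2]. The determinant formula [TV, Theorem 5.9] states that, for generic parameters,

$$
\det\bigl[I(J_{\mathfrak l},P_{\mathfrak m})\bigr]=C\,\Delta\prod_{\mathfrak l}N_{\mathfrak l}\prod_{k=1}^\ell\prod_{i<m}\left(\frac{(\eta^{k-1}y_i/x_m)_\infty}{(\eta^{1-k}x_i/y_m)_\infty}\right)^{d_{\ell-k}},\tag{3.4}
$$

where $C$ is a nonzero constant times a monomial in $\eta,\xi_1,\dots,\xi_n$.

Let $\mathcal D$ be the complement in $X$ of the hypersurfaces

$$
\eta=\eta_0,\quad\text{where }\eta_0\notin p^{\mathbb Z}\text{ and }\eta_0^r=p^s\text{ for some }2\le r\le\ell,\ s\in\mathbb Z_{\ge0},\tag{3.5}
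$$

$$
x_i=p^{-s}\eta^ry_m,\qquad1\le i,m\le n,\quad0\le r<\ell,\quad s\in\mathbb Z_{\ge0}.\tag{3.6}
$$

**(3.7) Theorem.** *For every $P\in\mathcal P$, the section $I(\cdot,P)$ of $\mathcal E^*$ extends meromorphically to $X$ and is holomorphic on $\mathcal D$. The hypergeometric pairing has a pole along each hypersurface (3.5), (3.6). On $\mathcal D$, its determinant with respect to frames is $\doteq\prod_{\mathfrak l}Z_{\mathfrak l}$.*

### *The diagonal form*

At a point of $\mathcal D$, let $S$ be the set of $k\in\{1,\dots,\ell\}$ such that $\eta^{k-\ell}\alpha=p^{-s}$ for an integer $s\ge0$. Define $S'$ in the same way using $\beta$. These are the indices with which $\kappa$ occurs in the two families (1.3).

**(3.8) Theorem.** *Near every point $o\in\mathcal D$ there are frames $\Theta_{\mathfrak l}$ of $\mathcal E$ and $\Pi_{\mathfrak m}$ of $\mathcal F$ such that*
$$I(\Theta_{\mathfrak l},\Pi_{\mathfrak m})=\delta_{\mathfrak{lm}}Z_{\mathfrak l}.$$
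*Let $k=\min S$ and $k'=\min S'$ at $o$, with $\min\varnothing=\ell+1$. At $o$, the kernel of the pairing in $\mathcal E$ is $\mathcal Q_k+\mathcal Q'_{k'}$. The rank is the number of $\mathfrak l$ with $\mathfrak l_1<k$ and $\mathfrak l_n<k'$. For $n\ge2$ this number equals (1.5).*

Theorems 3.7 and 3.8 are proved in Section 6.

**Example.** For $n=2$ the rank is $\max(0,k+k'-\ell-1)$.

**Example.** Let $n=3$, $\ell=4$, $\eta^2=p^{-1}$ and $\alpha=\beta=\eta^3$. Then $S=S'=\{1,3\}$. The determinant vanishes to order 26 in $\kappa$, which gives no lower bound for the rank of a $15\times15$ matrix. The rank is 1 at every such point of $\mathcal D$.

## 4. The discrete cohomology

Put $\mathsf a(t)=\beta\prod_m(t-y_m)$ and $\mathsf b(t)=\prod_m(t-x_m)$. Write $t^{\hat a}$ for the variables other than $t_a$. For a Laurent polynomial $f(u;t_2,\dots,t_\ell)$, symmetric in $t_2,\dots,t_\ell$, define $\nabla f\in\mathcal P$ by

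$$
\nabla f=\sum_a\Bigl(\mathsf a(t_a)\prod_{b\ne a}\frac{t_a-\eta t_b}{t_a-t_b}\,f(pt_a;t^{\hat a})-\mathsf b(t_a)\prod_{b\ne a}\frac{\eta t_a-t_b}{t_a-t_b}\,f(t_a;t^{\hat a})\Bigr).\tag{4.1}
$$

**(4.2) Theorem.** *At every point of $\mathcal D$, the integral induces an isomorphism $\mathcal P/\operatorname{Im}\nabla\to\mathcal E^*$. In particular, the kernel of the hypergeometric pairing in $\mathcal F$ is $\mathcal F\cap\operatorname{Im}\nabla$.*

The discrete de Rham complex of [TV] uses a larger space $\widehat{\mathcal F}$. It consists of Laurent polynomials divided by products

$$
\prod_{s=0}^K\Bigl(\prod_{a,m}(p^st_a-x_m)(t_a-p^{s+1}y_m)\prod_{a<b}(p^s\eta t_a-t_b)(t_a-p^{s+1}\eta t_b)\Bigr),\qquad K\ge0.
$$

Let $\varphi_a$ be the factor by which $\Omega\Theta/w_0$ changes under $t_a\mapsto pt_a$, and put $D_aw=\varphi_aw(\dots,pt_a,\dots)-w$. The top cohomology is $\widehat{\mathcal F}/\sum_aD_a\widehat{\mathcal F}$. Its skew-invariant part $H^\ell_{\rm skew}$ is the image of the functions $w$ for which $w/w_0$ is symmetric. The *hypergeometric cohomology* $\mathcal H$ is the image of $w_0\mathcal F$.

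**(4.3) Theorem.** *Assume (1.4). For every $\kappa\ne0$, integration gives an isomorphism $H^\ell_{\rm skew}\to\mathcal E^*$. The dimension of $\mathcal H$ is the rank given in Theorem 3.8.*

**(4.4) Corollary.** *Theorems 2.16, 2.18 and 5.9–5.11 of [TV] hold with (1.4) in place of (1.2).*

These statements are proved in Section 6.

## 5. The hypergeometric solutions of the qKZ equation

### *Normalized solutions*

We treat $\lambda=(q,q^{\Lambda_1},\dots,q^{\Lambda_n},\kappa)$ as independent nonzero parameters. Let $\mathcal B$ be the set of pairs $(\lambda,z)$ such that $x_i/y_m\notin\eta^rp^{\mathbb Z}$ for $i\ne m$ and $0\le r<\ell$. This excludes no value of $\lambda$.

By [TV, Theorem 4.4], the $R$-matrices are transition matrices between trigonometric weight functions. Hence, by (2.3), the operators in (1.1) are holomorphic and invertible on $\mathcal B$. At roots of unity they are understood by continuity.

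For a meromorphic section $\Theta$ of $\mathcal E$ put

$$
\Psi_\Theta=\sum_{\mathfrak m}b_{\mathfrak m}\,I(\Theta,P_{\mathfrak m})\,F^{\mathfrak m_1}v_1\otimes\dots\otimes F^{\mathfrak m_n}v_n.
$$

Here $b_{\mathfrak m}$ are the monomials in $q$ and the $q^{\Lambda_i}$ prescribed by the tensor coordinates [TV, (4.1), (A.9)].

Call $\Theta$ *periodic* if $z_m\mapsto pz_m$ multiplies $W_0\Theta$ by $\xi_m^\ell$ for every $m$. Then $\Psi_\Theta$ solves (1.1), by [TV, Corollary 5.19]. The section $Y_{\mathfrak l}J_{\mathfrak l}$ is periodic for
$$Y_{\mathfrak l}=\prod_m\theta(z_m/a_{\mathfrak l,m})/\theta(z_m),$$
where $a_{\mathfrak l,m}$ are the monomials in $\kappa,\eta,\xi$ from [TV, (2.32)]. Define
$$\psi_{\mathfrak l}=\Psi_{J_{\mathfrak l}}/N_{\mathfrak l}.$$

**(5.1) Theorem.** *a) The function $\psi_{\mathfrak l}$ is holomorphic in $(\lambda,z)$ outside the hypersurfaces (3.6) with $i<m$. For every $\lambda$, the product $Y_{\mathfrak l}\psi_{\mathfrak l}$ solves (1.1). Moreover, $\psi_{\mathfrak l}$ depends on $z$ through $\zeta_m=z_m/z_{m+1}$ and is holomorphic at $\zeta=0$.*

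*b) These solutions form a basis over the field of $p$-periodic meromorphic functions if and only if $\Delta(\lambda)\ne0$. In that case the vectors $\psi_{\mathfrak l}|_{\zeta=0}$ form a basis of $V$, so the solutions form an asymptotic solution in the sense of [TV, Section 6].*

*Remark.* The construction applies to each ordering of $1,\dots,n$. The resulting solutions differ from those of [TV] by factors independent of $z$. By [TV, Theorem 4.16], their transition functions are therefore given by dynamical elliptic $R$-matrices in a diagonal gauge. In this gauge they are finite and invertible for generic $z$ whenever neither ordering has an inner resonance.

**Example.** The condition on $\Delta$ cannot be dropped from the assertion about asymptotics. Take $n=2$, $\ell=1$ and $\kappa=\xi_2/\xi_1$, with $q,\xi_1,\xi_2$ generic. By [TV, (3.6), (3.7)], the first qKZ operator at $\zeta=0$ is triangular, with diagonal entries $\kappa/\xi_2$ and $1/\xi_1$ and a nonzero off-diagonal entry. It is a Jordan block, whereas the leading vectors of an asymptotic solution would be an eigenbasis.

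### *Arbitrary parameters*

Let $\Sigma\subset\mathcal B$ be the zero set of $\Delta$. Let $\Sigma'$ be the union of the zero and polar sets of the $N_{\mathfrak l}$. Call a local meromorphic section of $\mathcal E$ *admissible* if it is holomorphic outside $\Sigma'$ and its coordinates in the basis $J_{\mathfrak l}/N_{\mathfrak l}$ are holomorphic outside $\Sigma$.

**(5.2) Theorem.** *a) The admissible sections are the sections of a vector bundle $\widehat{\mathcal E}$ on $\mathcal B$, and $\Theta\mapsto\Psi_\Theta$ is an isomorphism $\widehat{\mathcal E}\to\mathcal B\times V$. For every $\lambda$, it identifies periodic sections of $\widehat{\mathcal E}|_\lambda$ with solutions of (1.1).*

*b) For every $\lambda$, equation (1.1) has a basis of solutions that are limits, as $\kappa$ alone varies, of linear combinations of the $Y_{\mathfrak l}\psi_{\mathfrak l}$ with $p$-periodic coefficients.*

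At a resonance in $\mathcal D$, the unnormalized integrals span only the annihilator of $\mathcal F\cap\operatorname{Im}\nabla$. For the first family (1.3) with $s=0$, this subspace has a simple description in terms of the generator $E$ of $U_q(\mathfrak{sl}_2)$.

**(5.3) Corollary.** *Assume (1.4), $\kappa=\eta^{k-\ell}\prod_m\xi_m$ with $1\le k\le\ell$, and $S'=\varnothing$. Then $\{\Psi_\Theta:\Theta\in\mathcal E\}=V\cap\operatorname{Ker}E^k$.*

The case $k=1$ is in [TV]. The statements of this section are proved in Section 6.

## 6. Proofs

We begin with two identities. A direct calculation shows that $t_a\mapsto pt_a$ transforms

$$
\Omega\Theta\,\mathsf b(t_a)\prod_{b\ne a}\frac{\eta t_a-t_b}{t_a-t_b}\qquad\text{into}\qquad\Omega\Theta\,\mathsf a(t_a)\prod_{b\ne a}\frac{t_a-\eta t_b}{t_a-t_b}.
$$

On $X_0$, the first function is holomorphic for $|p|\rho\le|t_a|\le\rho$ when the other variables have modulus $\rho$. Moving the contour gives

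$$
I(\Theta,\nabla f)=0.\tag{6.1}
$$

The second identity is

$$
\frac{(u)_\infty(u^{-1})_\infty}{(\eta^{-1}u)_\infty(\eta^{-1}u^{-1})_\infty}\,\frac{\theta(\eta u)}{\theta(u)}=\frac{\eta(1-u)(p\eta u)_\infty}{(\eta^{-1}u)_\infty}=:\omega(u).\tag{6.2}
$$

The function $\omega$ is holomorphic for $|u|<|\eta|$.

*Proof of Theorem 3.7.* Let $X_1\supset X_0$ be the connected domain where $|x_i/y_m|<\min(1,|\eta|^{\ell-1})$ for all $i,m$.

Suppose $\Theta=f_1*\dots*f_\ell$ is a product of functions of one variable. On $X_0$ its $\ell!$ terms contribute equally to (3.1). By (6.2), the identity term has $\prod_{a<b}\omega(t_a/t_b)$ as its two-variable factor. We may integrate it over any circles $|t_a|=\rho_a$ with
$$\max|x_m|<\rho_a<\min|y_m|,\qquad\rho_a<|\eta|\rho_b\quad(a<b).$$
Such radii exist throughout $X_1$, and their logarithms form a convex set. Thus $I(\Theta,P)$ extends holomorphically to $X_1$.

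By (A.1), this applies to $J_{\mathfrak l}\prod_m[\mathfrak l_m]!$. It also applies with the sections $\tilde J_{\mathfrak l}$ of Appendix A in place of $J_{\mathfrak l}$, and these can be chosen to form a frame near any given point. So $I(\cdot,P)$ is meromorphic on $X_1$, with poles only where $[\ell]!=0$ and $|\eta|\le1$. These are the hypersurfaces (3.5).

Let $T_m$ be the shift $y_m\mapsto y_m/p$. It leaves $\mathcal E$ unchanged and multiplies $\Omega$ by $\prod_a(1-t_a/y_m)$. Write $I^{T_m}$ for the integral at the shifted point. Lemma B.1 with $r=\ell$, together with (6.1), gives

$$
I(\Theta,P)\prod_{j=1}^\ell\Bigl((1+\eta+\dots+\eta^{j-1})\prod_i(\eta^{j-1}y_m-x_i)\Bigr)=I^{T_m}(\Theta,P'),\tag{6.3}
$$

where $P'\in\mathcal P$ has coefficients holomorphic on $X$. Apply this $K$ times for each $m$. The domains $(T_1\cdots T_n)^{-K}X_1$ exhaust $X$, so we obtain a meromorphic continuation that is holomorphic on $\mathcal D$. Each hypersurface (3.6) occurs at most once among the factors by which we divide. Hence the poles along (3.6) are at most simple.

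Finally, dividing (3.4) by (2.3) and (2.4) gives

$$
\det I\doteq\prod_{k=1}^\ell\left(\frac{(\eta^{-1})_\infty^n(\eta^{k-\ell}\alpha)_\infty(\eta^{k-\ell}\beta)_\infty}{(\eta^{-k})_\infty^n\prod_{i,m}(\eta^{1-k}x_i/y_m)_\infty}\right)^{d_{\ell-k}}.
$$

This has a pole along every excluded hypersurface and is $\doteq\prod Z_{\mathfrak l}$ on $\mathcal D$. ∎

The next lemma extends the contour argument of [TV, Lemmas 5.7, 5.8].

**(6.4) Lemma.** *At every point of $\mathcal D$, we have $I(\mathcal Q_k,\mathcal F)=0$ for $k\in S$ and $I(\mathcal Q'_k,\mathcal F)=0$ for $k\in S'$.*

*Proof.* The hypersurface $\eta^{k-\ell}\alpha=p^{-s}$ is a graph over the coordinates $\eta,x,y$. By analytic continuation along it, we may work in $X_0$ and assume $[\ell]!\ne0$. On this hypersurface $h_k(t)$ is proportional to $t^s\prod_m\theta(t/x_m)$.

All terms of $\Theta=h_k^{(k)}*\Theta'$ contribute equally to the integral. Take the term with $\Gamma=\{1,\dots,k\}$. Apart from a function of their ratios, the integrand depends on $t_1,\dots,t_k$ through

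$$
P(t)\prod_{a\le k}\Bigl(t_a^{s+1}\prod_m\frac{(pt_a/x_m)_\infty}{(t_a/y_m)_\infty}\Bigr)\prod_{a\le k<b}\omega(t_a/t_b).
$$

Replace $t_a$ by $\varepsilon t_a$ for $a\le k$. The integral is holomorphic for $|\varepsilon|\le1$, constant on $|\varepsilon|=1$, and zero at $\varepsilon=0$. Hence it vanishes.

If $\eta^{k-\ell}\beta=p^{-s}$, then $h'_k(t)$ is proportional to $t^{-s-1}\prod_m\theta(t/y_m)$. The one-variable factor becomes $t^{-s-n}\prod_m(py_m/t)_\infty/(x_m/t)_\infty$. Divide the last $k$ variables by $\varepsilon$. Since $P$ has degree less than $n$ in each variable, the same argument applies. ∎

Fix $o\in\mathcal D$, with its sets $S,S'$. Write $\eta^{j-\ell}\alpha=p^{-s_j}$ at $o$ for $j\in S$, and $\eta^{j-\ell}\beta=p^{-s'_j}$ for $j\in S'$. The resonance hypersurfaces through $o$ are smooth and pairwise distinct. They are the zero sets of

$$
u_j=1-p^{s_j}\eta^{j-\ell}\alpha\quad(j\in S),\qquad u'_j=1-p^{s'_j}\eta^{j-\ell}\beta\quad(j\in S').
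$$

Call a frame $\Theta_{\mathfrak l}$ near $o$ *adapted* if $\Theta_{\mathfrak l}\in\mathcal Q_j$ whenever $j\in S$ and $j\le\mathfrak l_1$, and $\Theta_{\mathfrak l}\in\mathcal Q'_j$ whenever $j\in S'$ and $j\le\mathfrak l_n$. The $J_{\mathfrak l}$ form an adapted frame wherever (2.4) is nonzero.

**(6.5) Lemma.** *If $\Theta_{\mathfrak l}$ is an adapted frame, then $I(\Theta_{\mathfrak l},\cdot)/Z_{\mathfrak l}$ is a frame of $\mathcal F^*$.*

*Proof.* Near $o$ we have
$$Z_{\mathfrak l}\doteq\prod_{j\in S,\,j\le\mathfrak l_1}u_j\prod_{j\in S',\,j\le\mathfrak l_n}u'_j.$$
The quotients are holomorphic by Lemma 6.4. Their determinant is nonzero by Theorem 3.7. ∎

The main step is to show that the two flags do not degenerate relative to each other.

**(6.6) Lemma.** *Let $n\ge2$, $k\in S$ and $k'\in S'$. Then $\mathcal Q_k\cap\mathcal Q'_{k'}$ is a subbundle of rank $d_{\ell-k-k'}$ near $o$.*

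*Proof.* The intersection has this dimension wherever the $J_{\mathfrak l}$ form a frame. By upper semicontinuity, its dimension is everywhere at least $d_{\ell-k-k'}$, and it suffices to prove the opposite inequality at $o$.

*Step 1: the case $\eta\in p^{\mathbb Z}$.* The kernel in (2.1) is now a monomial. In the polynomial algebra $\operatorname{Sym}\mathcal E_1[A]$, the spaces $\mathcal Q_k$ and $\mathcal Q'_{k'}$ are therefore the degree $\ell$ parts of the ideals $(\vartheta^k)$ and $(\vartheta'^{\,k'})$. Here $\vartheta,\vartheta'\in\mathcal E_1[A]$ have zeros $x_1,\dots,x_n$ and $y_1,\dots,y_n$, respectively, modulo $p^{\mathbb Z}$. It is enough to show that they are not proportional.

If they were, then after renumbering the $y_m$ all the ratios $x_m/y_m$ would lie in $p^{\mathbb Z}$. Since $o\in\mathcal D$, each of
$$\eta^{k-\ell}x_1/y_1,\qquad\eta^{k'-\ell}x_2/y_2,\qquad x_m/y_m\quad(m>2)$$
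would be a positive power of $p$. But $p$ times their product is $\eta^{k-\ell}\alpha\cdot\eta^{k'-\ell}\beta$, a nonpositive power of $p$. This is a contradiction.

*Step 2: locally free modifications.* From now on let $\eta\notin p^{\mathbb Z}$. If $i<j$ lie in $S$, then $\eta^{j-i}=p^{s_i-s_j}$. Since $o$ avoids (3.5), we get $s_i<s_j$. The same holds for $S'$.

For $U\subset S$ and $U'\subset S'$, define a sheaf $\mathcal L(U,U')$ near $o$. Its sections are the meromorphic sections of $\mathcal E$ whose only poles are at most simple poles along $u_j=0$, $j\in U$, and $u'_j=0$, $j\in U'$, with residues in $\mathcal Q_j$ and $\mathcal Q'_j$, respectively.

We claim that $\mathcal L(S,S')$ is the sheaf of meromorphic $\Theta$ for which $I(\Theta,\cdot)$ is a holomorphic section of $\mathcal F^*$. Away from the resonance hypersurfaces, both sheaves equal $\mathcal E$. Where (2.4) is nonzero, both are generated by the $J_{\mathfrak l}/Z_{\mathfrak l}$, by Lemma 6.5. The remaining set has codimension at least two, because (2.4) involves neither $x_1$ nor $y_n$. The claim follows by Hartogs' theorem. In particular, $\mathcal L(S,S')$ is locally free.

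For integers $a,b\ge0$, the shift $x_1\mapsto p^ax_1$, $y_n\mapsto p^{-b}y_n$ maps $\mathcal D$ into itself. It preserves $\mathcal E$ and both flags. Applying the claim at the shifted point and pulling back, we find that $\mathcal L(U,U')$ is locally free for
$$U=\{j\in S:s_j\ge a\},\qquad U'=\{j\in S':s'_j\ge b\}.$$
By the monotonicity above, this covers all final segments of $S$ and $S'$.

*Step 3: a Tor computation.* Let $U=\{j\in S:j\ge k\}$ and $U'=\{j\in S':j\ge k'\}$. Let $\mathcal O$ be the ring of holomorphic germs at $o$, and put $u=u_k$, $u'=u'_{k'}$. Denote by $L,L_1,L_2,L_{12}$ the stalks at $o$ of
$$\mathcal L(U\setminus k,U'\setminus k'),\quad\mathcal L(U,U'\setminus k'),\quad\mathcal L(U\setminus k,U'),\quad\mathcal L(U,U').$$
They are free, and $L=L_1\cap L_2$. Thus $M=L_{12}/(L_1+L_2)$ has the free resolution

$$
0\to L\to L_1\oplus L_2\to L_{12}\to M\to0.
$$

The module $M$ is annihilated by $u$ and $u'$, which are part of a coordinate system. The Auslander–Buchsbaum formula [M, Theorem 19.1] says that, for a nonzero finite module over a regular local ring, projective dimension plus depth equals the dimension of the ring. Applied over $\mathcal O$, it gives $\operatorname{depth}M\ge\dim\mathcal O-2$. Applied over $\mathcal O/(u,u')$, it then shows that $M$ is free over that ring.

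The rank of $M$ can be computed at a nearby point of $u=u'=0$ where (2.4) is nonzero. Such points exist, since these two equations can be solved for $x_1,y_n$. There all four sheaves are generated by rescaled $J_{\mathfrak l}$, and precisely the indices with $\mathfrak l_1\ge k$ and $\mathfrak l_n\ge k'$ contribute. Hence $M\cong(\mathcal O/(u,u'))^{d_{\ell-k-k'}}$. Computing $\operatorname{Tor}_2^{\mathcal O}(M,\mathbb C)$ from our resolution and from the Koszul resolution gives

$$
\dim\operatorname{Ker}\bigl(L\otimes_{\mathcal O}\mathbb C\to(L_1\oplus L_2)\otimes_{\mathcal O}\mathbb C\bigr)=d_{\ell-k-k'}.\tag{6.7}
$$

*Step 4: return to the flags.* By descending induction on $k+k'$, assume the lemma for all pairs in $U\times U'$ other than $(k,k')$.

Any two flags in a vector space have a common compatible basis. Choose such a basis $e_i$ of $\mathcal E|_o$ for the flags indexed by $U$ and $U'$. The *type* of $e_i$ is the largest pair $(j,j')\in(U\cup\{0\})\times(U'\cup\{0\})$ with $e_i\in\mathcal Q_j\cap\mathcal Q'_{j'}$.

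If the type is not $(k,k')$, extend $e_i$ to a section of the subbundle $\mathcal Q_j\cap\mathcal Q'_{j'}$. If the type is $(k,k')$, choose two extensions, the first in $\mathcal Q_k$ and the second in $\mathcal Q'_{k'}$. For $e_i$ of type $(j,j')$ put

$$
\delta_i=\prod_{r\in U,\ k<r\le j}u_r\prod_{r\in U',\ k'<r\le j'}u'_r.
$$

With either choice of extensions, the $e_i/\delta_i$ form a basis of $L$. Their classes in $L\otimes\mathbb C$ do not depend on the choice. Indeed, for type $(k,k')$ we have $\delta_i=1$, and the two extensions differ by a section of $\mathcal E$ vanishing at $o$.

Suppose $e_i\in\mathcal Q_k\cap\mathcal Q'_{k'}$ at $o$. With the first choice, $e_i/\delta_i\in uL_1$. With the second, $e_i/\delta_i\in u'L_2$. Its class therefore lies in the kernel in (6.7). These classes are linearly independent, so $\dim(\mathcal Q_k\cap\mathcal Q'_{k'})|_o\le d_{\ell-k-k'}$. ∎

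*Proof of Theorem 3.8.* For $n=1$, the single function $J_{(\ell)}$ is an adapted frame. Let $n\ge2$. By Lemma 6.6, for $j\in S\cup\{0\}$ and $j'\in S'\cup\{0\}$, the intersection $\mathcal Q_j\cap\mathcal Q'_{j'}$ is a subbundle near $o$. Its rank is the number of $\mathfrak l$ with $\mathfrak l_1\ge j$ and $\mathfrak l_n\ge j'$.

Choose a basis at $o$ compatible with both flags. Extend each vector to a section of the intersection given by its type. The equality of ranks allows us to label these sections so that they form an adapted frame $\Theta_{\mathfrak l}$. Take for $\Pi_{\mathfrak m}$ the frame dual to that of Lemma 6.5.

Finally, $Z_{\mathfrak l}(o)=0$ exactly when $\mathfrak l_1\ge\min S$ or $\mathfrak l_n\ge\min S'$. This gives the kernel and the rank. Formula (1.5) follows by inclusion and exclusion. ∎

*Proof of Theorem 4.2.* The map is well defined by (6.1) and analytic continuation. Use primes for objects at the point obtained by $y_m\mapsto y_m/p$ or by $x_m\mapsto px_m$. This point is again in $\mathcal D$. Put $\chi=\prod_a(1-t_a/y_m)$ or $\chi=\prod_a(1-x_m/t_a)$, respectively. Then

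$$
I'(\Theta,P)=I(\Theta,\chi P),\qquad\chi\,\nabla'f=\nabla\tilde f,
$$

where $\tilde f=f\,\chi(u,t_2,\dots,t_\ell)$ in the first case and $\tilde f=f\,\chi(u/p,t_2,\dots,t_\ell)$ in the second. Thus multiplication by $\chi$ defines a map $\mathcal P/\operatorname{Im}\nabla'\to\mathcal P/\operatorname{Im}\nabla$ compatible with integration. It is surjective by Lemma B.1, whose constants are nonzero on $\mathcal D$.

After finitely many shifts we reach a point with $S=S'=\varnothing$. There the quotient has dimension at most $d_\ell$ by Lemma B.2, and it maps onto $\mathcal E^*$ by Theorem 3.7. Both properties pass to the original quotient. ∎

*Proof of Theorem 4.3.* Put

$$
B_K=\prod_{s=1}^K\Bigl(\prod_{a,m}(1-p^{-s}x_m/t_a)(1-p^{-s}t_a/y_m)\prod_{a\ne b}(1-p^{-s}\eta^{-1}t_a/t_b)\Bigr).
$$

The functions $w\in\widehat{\mathcal F}$ with $w/w_0$ symmetric are exactly the functions $w_0P/B_K$ with $P\in\mathcal P$ and $K\ge0$. Indeed, a symmetric function cannot have a simple pole along a diagonal.

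The function $\Omega/B_K$ is $\Omega$ at the point $(p^K\eta,A,p^{-K}x,p^Ky)$. This point lies in $\mathcal D$ by (1.4). Define the integral of $\Theta$ against $w_0P/B_K$ to be $I(\Theta,P)$ at this point.

The definition is independent of $K$ and gives zero on functions $w=\sum D_ag_a$. To see this, let the parameters vary with the numerators fixed, and symmetrize $w/w_0$. Both assertions become identities between meromorphic functions. They hold when $|\eta|$ is large and all $|x_i/y_m|$ are small, since we may then integrate over a torus and shift it as in (6.1).

We obtain a map $H^\ell_{\rm skew}\to\mathcal E^*$, which is surjective by Theorem 4.2. Suppose $w=w_0P/B_K$ has zero integrals. Theorem 4.2 at the shifted point gives $P=\nabla f$ there. The calculation preceding (6.1) then shows that $w=\sum D_ag_a$, where

$$
g_a=\frac{w_0}{B_K}\prod_m(t_a-p^{-K}x_m)\prod_{b\ne a}\frac{p^K\eta t_a-t_b}{t_a-t_b}\,f(t_a;t^{\hat a})\in\widehat{\mathcal F}.
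$$

So the map is injective, and $\mathcal H$ is isomorphic to the image of $\mathcal F$ in $\mathcal E^*$. ∎

*Proof of Corollary 4.4.* The hypothesis on $\kappa$ in [TV, Theorems 2.16, 5.9] says that $S=S'=\varnothing$. In the other three theorems, one of these sets is $\{1\}$ and the other is empty. Theorems 3.8 and 4.3 give the required ranks and dimensions.

In the resonant cases, the boundary subspace of [TV] is $W_0\mathcal Q_1$ or $W_0\mathcal Q'_1$, which is the kernel on the elliptic side. By [TV, Lemmas 2.23, 2.24], whose hypotheses follow from (1.4), the coboundary subspace consists of exact forms and has codimension $d_\ell-d_{\ell-1}$. It is therefore the kernel on the trigonometric side. The determinant formulas extend by continuity. ∎

**(6.8) Lemma.** *Let $0\le r<\ell$. Let $\Theta$ be a holomorphic section of $\mathcal E$ over $X$ that vanishes identically when $(t_1,\dots,t_{r+1})=(y_m,\eta y_m,\dots,\eta^ry_m)$. Then for all $P\in\mathcal P$, all $i$ and all $s\ge0$, the function $I(\Theta,P)$ has no pole along $x_i=p^{-s}\eta^ry_m$.*

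*Proof.* By quasiperiodicity, the hypothesis is preserved when $y_m$ is multiplied by $p$. For $s>0$, formula (6.3) therefore reduces the assertion for $s$ to that for $s-1$.

Let $s=0$. The proof of (6.1) also gives $\int\Omega\,\nabla g\prod dt_a/t_a=0$ for holomorphic $g$, provided $\mathsf a$ is replaced by $pt^n\prod_j(1-t/y_j)$. Apply Lemma B.1, with this $\mathsf a$, to $G=\Theta P$. On $X_0$ we obtain

$$
c_1\cdots c_r\,I(\Theta,P)=\int(\Omega\circ T_m)\,G'\prod_a\frac{dt_a}{t_a}.
$$

The right side is holomorphic on the connected domain $T_m^{-1}X_0$. This domain meets the irreducible hypersurface $x_i=\eta^ry_m$: take $|\eta|>1$ with $|p\eta^r|<1$, the other $x$'s small and the other $y$'s large. Since $c_1\cdots c_r$ does not vanish identically on that hypersurface, there is no pole along it. ∎

*Proof of Theorem 5.1.* For holomorphy it suffices to examine $I(J_{\mathfrak l},P)/N_{\mathfrak l}$, $P\in\mathcal F$, along each possible polar hypersurface.

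The zeros of $N_{\mathfrak l}$ are the simple zeros of $Z_{\mathfrak l}$, and they cancel by Lemma 6.4. Along (3.5), the proof of Theorem 3.7 shows that $I(J_{\mathfrak l},P)\prod[\mathfrak l_m]!$ has no pole. There $|\eta|\le1$, so $[j]!$ has the same order of vanishing as $\prod_{k\le j}(\eta^{-k})_\infty/(\eta^{-1})_\infty$. Thus these poles cancel. Along (3.6) with $i=m$ and $r<\mathfrak l_m$, the at most simple pole is cancelled by that of $N_{\mathfrak l}$.

There remain the hypersurfaces (3.6) with $i>m$, or with $i=m$ and $r\ge\mathfrak l_m$. Let $\Theta$ be $J_{\mathfrak l}$ with $x_i$ replaced by $p^{-s}\eta^ry_m$. By Lemmas A.2 and 6.8, $I(\Theta,P)$ has no pole along the hypersurface. Neither has $I(J_{\mathfrak l}-\Theta,P)$, because $J_{\mathfrak l}-\Theta$ vanishes there and the pole of $I$ is at most simple. This proves holomorphy. Equation (1.1) follows for every $\lambda$ by continuity.

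By homogeneity, $\psi_{\mathfrak l}$ depends on $z$ only through $\zeta$. For $\lambda$ in a compact set, it has no poles when all $|\zeta_m|$ are small and nonzero. Its Laurent coefficients in $\zeta$ are holomorphic in $\lambda$. For generic $\lambda$ it has a finite limit as $\zeta\to0$, by [TV, Theorem 6.2]. Hence all coefficients with a negative exponent vanish identically.

By (3.4), $\det[\psi_{\mathfrak l}]$ is $\Delta$ times a nonzero monomial in $\lambda$ times the double product in (3.4). That product tends to 1 as $\zeta\to0$. This proves b). ∎

*Proof of Theorem 5.2.* a) Outside $\Sigma'$, the map $\Theta\mapsto\Psi_\Theta$ is an isomorphism of $\mathcal E$ with the trivial bundle, by Theorem 3.7 and (2.3). Outside $\Sigma$, it sends the $J_{\mathfrak l}/N_{\mathfrak l}$ to a frame, by Theorem 5.1 and (3.4). Thus $\Theta$ is admissible exactly when $\Psi_\Theta$ is holomorphic outside $\Sigma\cap\Sigma'$.

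These two hypersurfaces have no common component. By Hartogs' theorem, admissibility is equivalent to holomorphy of $\Psi_\Theta$, which gives the bundle isomorphism. It sends the periodic meromorphic basis $Y_{\mathfrak l}J_{\mathfrak l}$ to solutions. It therefore intertwines the two discrete connections, and so does its restriction to any $\lambda$.

b) Replace $\kappa$ by $\kappa+\varepsilon$. The determinant of the solutions $Y_{\mathfrak l}\psi_{\mathfrak l}$ vanishes to a finite order along $\varepsilon=0$, since $\Delta$ does. If this order is positive, their values at $\varepsilon=0$ are linearly dependent over the meromorphic functions of $z$.

Take a shortest relation with one coefficient equal to 1. By (1.1), shifting its coefficients gives another relation. By minimality, the coefficients are $p$-periodic. Replace the solution with coefficient 1 by this linear combination divided by $\varepsilon$. The result has no pole along $\varepsilon=0$, and the order of the determinant drops by one. After finitely many steps, the values at $\varepsilon=0$ form a basis. ∎

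*Proof of Corollary 5.3.* On symmetric Laurent polynomials in any number of variables define
$$\mathsf Lg=(t^{-1}\mathsf b)\star g,\qquad\mathsf Rg=g\star((pt)^{-1}\mathsf a).$$
These operators commute, by associativity. By [TV, Lemma A.5 and the proof of Lemma 5.16], the transpose of $E$ acts on polynomials in $j$ variables as a nonzero multiple of $\eta^{-j}\alpha\mathsf R-\mathsf L$. It is injective for $j<\ell$, by [TV, Corollary A.8].

The transpose of $E^k$ is thus proportional to the product of these operators for $j=\ell-k,\dots,\ell-1$. Since $\alpha=\eta^{\ell-k}$, one factor is $\mathsf R-\mathsf L$, and we may apply it last. For $g$ in $\ell-1$ variables, $(\mathsf R-\mathsf L)g=\nabla(u^{-1}g)$. Hence $E^k\Psi_\Theta=0$. By (1.4) we have $S=\{k\}$, so both spaces in the statement have dimension $d_\ell-d_{\ell-k}$. ∎

## Appendix A. Facts about the elliptic weight functions

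Let $f_c(t)=\theta(ct)g(t)$, where $g$ is arbitrary. Multiplying the identity of [TV, Corollary B.5] by $g^{(j)}$ gives

$$
f_{c\eta^{1-j}}*f_{c\eta^{3-j}}*\dots*f_{c\eta^{j-1}}=[j]!\,f_c^{(j)}.\tag{A.1}
$$

*Proof of Lemma 2.5.* Let $\tilde J_{\mathfrak l}$ be $J_{\mathfrak l}$ with $y$ replaced by a constant vector $\tilde y$. These are holomorphic sections of $\mathcal E$ over $X$. Every factor in (2.4) involves one of the $y_m$. So, near any given point, the $\tilde J_{\mathfrak l}$ form a frame for generic $\tilde y$.

Let $\mathfrak l_1\ge k$. Expand $[\mathfrak l_1]!\,f_{\mathfrak l,1}^{(\mathfrak l_1)}$ by (A.1). The product of the first $k$ factors is $[k]!\,h_k^{(k)}$. Thus, where $[\ell]!\ne0$, both $J_{\mathfrak l}$ and $\tilde J_{\mathfrak l}$ belong to $h_k^{(k)}*\mathcal E_{\ell-k}[A\eta^{-k}]$. This space has dimension at most $d_{\ell-k}$, so it is spanned by the $\tilde J_{\mathfrak l}$ with $\mathfrak l_1\ge k$.

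The local subbundles spanned by these sections agree on a dense set. They therefore glue to a subbundle $\mathcal Q_k$, whose remaining properties follow by continuity. For $\mathcal Q'_k$, replace $x$ by a generic constant vector and group the last $k$ factors. ∎

**(A.2) Lemma.** *Let $x_i\in p^{\mathbb Z}\eta^ry_m$ with $0\le r<\ell$. Suppose that $i>m$, or that $i=m$ and $r\ge\mathfrak l_m$. Then $J_{\mathfrak l}$ vanishes when $(t_1,\dots,t_{r+1})=(y_m,\eta y_m,\dots,\eta^ry_m)$.*

*Proof.* By continuity, take $\eta$ and the remaining variables generic. In a nonzero term of (2.2), let $\nu_j$ be the index of the factor that receives $\eta^jy_m$. The factors $\theta(t/y_m)$ force $\nu_0\le m$, and the factors $\theta(t/x_i)$ force $\nu_r\ge i$. The kernel in (2.1) forces $\nu_{j+1}\le\nu_j$. Hence $i\le m$. If $i=m$, all the $\nu_j$ equal $m$, and so $\mathfrak l_m\ge r+1$. Both cases contradict the hypothesis. ∎

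## Appendix B. Reduction modulo coboundaries

The first lemma uses the filtration by specialization to strings, familiar from shuffle algebras. In it, $\mathsf a$ and $\mathsf b$ in (4.1) may be any Laurent polynomials.

Let $\mathcal M$ be either $\mathcal P$ or the space of symmetric holomorphic functions on $(\mathbb C^\times)^\ell$. Fix $y\ne0$. For $1\le r\le\ell$, let $\mathcal M_r$ consist of the functions that vanish when $(t_1,\dots,t_r)=(y,\eta y,\dots,\eta^{r-1}y)$. Put $\mathcal M_{\ell+1}=\mathcal M$.

**(B.1) Lemma.** *Suppose $\mathsf a(y)=0$, and put $c_j=(1+\eta+\dots+\eta^{j-1})\,\mathsf b(\eta^{j-1}y)$. For $0\le r\le\ell$ and $G\in\mathcal M_{r+1}$ we have*
$$c_1\cdots c_r\,G=\nabla g+G'\prod_a(1-t_a/y).$$
*Here $G'\in\mathcal M$, and $g$ is a function of the same class that does not depend on its first argument. Both depend holomorphically on the parameters if the data do. The same statement holds with $\mathsf a$ and $\mathsf b$ interchanged in the hypothesis and in $c_j$, and $\eta$ replaced by $\eta^{-1}$ in $c_j$ and $\mathcal M_r$.*

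*Proof.* The space $\mathcal M_1$ consists of the multiples of $\prod_a(1-t_a/y)$. By induction it suffices, for $r\ge1$, to find $g$ with $c_rG+\nabla g\in\mathcal M_r$.

Let $v=(v_1,\dots,v_{\ell-r})$. Since $G\in\mathcal M_{r+1}$, there is a symmetric $h$ with
$$G(y,\dots,\eta^{r-1}y,v)=h(v)\prod_j(\eta^ry-v_j).$$
Choose a symmetric function $g$ of $\ell-1$ variables such that
$$g(y,\dots,\eta^{r-2}y,v)=h(v)\prod_j(\eta^{r-1}y-v_j).$$
To construct it, express the right side through the elementary symmetric functions of $v$. These are polynomials in the elementary symmetric functions of all $\ell-1$ arguments. For the top one, use instead the product of all arguments divided by the product of the fixed ones. This construction preserves both classes of functions and is holomorphic in the parameters.

Evaluate $\nabla g$ at $(y,\dots,\eta^{r-1}y,v)$, first for generic $\eta$. The terms with $a>r$ vanish, because $g$ vanishes on the full string. The $\mathsf a$-terms with $a\le r$ vanish, because $\mathsf a(y)=0$ or $t_a=\eta t_{a-1}$. The $\mathsf b$-terms with $a<r$ vanish, because $t_{a+1}=\eta t_a$. The remaining term is
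$$-c_rh(v)\prod_j(\eta^ry-v_j).$$
For fixed $h$ this identity extends to every $\eta$ by continuity, which proves the claim.

For the last assertion, note that interchanging $\mathsf a,\mathsf b$ and inverting $\eta$ multiplies $\nabla g$ by $-\eta^{1-\ell}$. ∎

**(B.2) Lemma.** *At a point of $\mathcal D$ with $S=S'=\varnothing$, we have $\mathcal P=\mathcal F+\operatorname{Im}\nabla$.*

*Proof.* Let $m_\mu$, $\mu_1\ge\dots\ge\mu_\ell$, be the monomial symmetric functions. We use induction on
$$\|\mu\|^2=\sum_a\Bigl(\mu_a-\frac{n-1}2\Bigr)^2.$$

Suppose $\mu_1=n+s$ with $s\ge0$, and let $k$ be the multiplicity of this part. Take $f=u^sm_{\mu'}$, where $\mu'$ is $\mu$ with its first part removed. The fractions in (4.1) stay bounded along rays $|t_a|=e^{\nu_aT}$, $T\to+\infty$, with distinct $\nu_a$. So the Newton polytope of $\nabla f$ lies in the convex hull of the permutations of $(s+i,\mu')$, $0\le i\le n$. For $i<n$ these vectors have smaller norm than $\mu$. By strict convexity, $\nabla f$ is a multiple of $m_\mu$ plus terms of smaller norm.

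To find the multiple, take $\nu_1>\dots>\nu_\ell$ close to $\mu_a-(n-1)/2$, so that $t^\mu$ dominates. Only the summands with $a\le k$ contribute, and the coefficient is
$$\sum_{a=1}^k(p^s\beta\eta^{a-1}-\eta^{\ell-a})=(1+\eta+\dots+\eta^{k-1})(p^s\beta-\eta^{\ell-k})\ne0.$$

If instead $\mu_\ell=-1-s$ with $s\ge0$ and multiplicity $k$, remove the last part and take $f=u^{-1-s}m_{\mu'}$. The same argument applies, with coefficient
$$(-1)^nA\,(1+\eta+\dots+\eta^{k-1})(p^{-s}\eta^{\ell-k}-\alpha)\ne0.$$

If neither case occurs, then $m_\mu\in\mathcal F$. ∎

## References

[A] K. Aomoto, *q-analogue of de Rham cohomology associated with Jackson integrals, I, II*, Proc. Japan Acad. Ser. A **66** (1990), 161–164, 240–244.

[AK] K. Aomoto and Y. Kato, *Gauss decomposition of connection matrices for symmetric A-type Jackson integrals*, Selecta Math. (N.S.) **1** (1995), 623–666.

[AO] M. Aganagic and A. Okounkov, *Elliptic stable envelopes*, J. Amer. Math. Soc. **34** (2021), 79–133.

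[FO] B. Feigin and A. Odesskii, *Sklyanin elliptic algebras*, Funct. Anal. Appl. **23** (1989), 207–214.

[FR] I. Frenkel and N. Reshetikhin, *Quantum affine algebras and holonomic difference equations*, Comm. Math. Phys. **146** (1992), 1–60.

[FSV] B. Feigin, V. Schechtman and A. Varchenko, *On algebraic equations satisfied by hypergeometric correlators in WZW models, II*, arXiv:hep-th/9407010.

[I] M. Ito, *q-Difference systems for the Jackson integral of symmetric Selberg type*, arXiv:1910.08393.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[MV1] E. Mukhin and A. Varchenko, *The quantized Knizhnik–Zamolodchikov equation in tensor products of irreducible $sl_2$-modules*, arXiv:q-alg/9709026.

[MV2] E. Mukhin and A. Varchenko, *Functorial properties of the hypergeometric map*, arXiv:math/9809187.

[MV3] E. Mukhin and A. Varchenko, *On algebraic equations satisfied by hypergeometric solutions of the qKZ equation*, arXiv:q-alg/9710040.

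[R] E. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. **171** (2010), 169–243; arXiv:math/0309252.

[T] V. Tarasov, *Completeness of the hypergeometric solutions of the qKZ equation at level zero*, arXiv:math/9811048.

[TV] V. Tarasov and A. Varchenko, *Geometry of q-hypergeometric functions, quantum affine algebras and elliptic quantum groups*, Astérisque **246** (1997); arXiv:q-alg/9703044. Statement numbers refer to the arXiv version.

[V] A. Varchenko, *Root-of-unity limits of trigonometric qKZ connections*, arXiv:2611.26375.
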